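\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rems}[Thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vt}{\vartheta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Nodes with polynomial Lebesgue constants]{Interpolation nodes with polynomial Lebesgue constants on the triangle, the disk and the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nodes for total degree interpolation on the triangle, the disk and the two-dimensional sphere whose Lebesgue constants grow at most polynomially. They are generated by two recursions in one variable, at a cost proportional to the number of nodes. On the triangle the bound in degree $n$ is $O(n^5\log^2n)$. The proof rests on an estimate for weighted Leja sequences on the real line that does not depend on the weight.
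\end{abstract}

\maketitle

\section{Introduction}

Lagrange interpolation on an interval has a standard choice of nodes, the Chebyshev points, whose Lebesgue constants grow logarithmically. Finding comparable nodes for total degree interpolation in several variables is a long-standing problem. It is well understood for products of intervals. The Padua points of the square have Lebesgue constants $O(\log^2n)$ \cite{BCDVX}, and intertwined Leja sequences give polynomial growth on cubes \cite{CP,CCS}. Much less is known for the triangle, the disk and the sphere, where the problem has been posed even with subexponential growth as the target; see \cite{BBCL}. Polynomial growth is the natural goal, since every projection onto the polynomials of degree $n$ on the disk or the sphere has norm at least $c\sqrt n$; see \cite{Su,WS}.

Earlier work on these three domains is of two kinds. There are structured families of nodes, such as those of Hesthaven \cite{He} and Warburton \cite{Wa} for the triangle and of Khalid--Kennedy--McEwen \cite{KKM} for the sphere. They have been tested numerically, but we know of no proof of a polynomial bound for them. There are also Fekete points, whose Lebesgue constant is at most the dimension of the polynomial space. They solve a global optimisation problem in all the nodes at once. The same bound up to a constant can be reached by exchanging points on a fine mesh \cite{GOSTZ}, but this requires linear algebra with the full multivariate Vandermonde matrix.

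In this paper we give structured nodes for all three domains and prove polynomial bounds for them. For the triangle $\{x,y\geq0,\ x+y\leq1\}$ and degree $n$, let $\Ga$ be the set of $2n$ Chebyshev points of $[0,1]$. Choose $s_0,\ldots,s_n$ and $t_0,\ldots,t_n$ successively, so that $s_j$ and $t_j$ maximise on $\Ga$ the functions
$$s^{n-j}\prod_{i<j}|s-s_i|\quad\text{and}\quad\prod_{i<j}|t-t_i|,$$
respectively. The nodes are
$$\big(s_jt_m,\ s_j(1-t_m)\big),\qquad j+m\leq n.$$
They are computed in $O(n^2)$ operations, which is the order of their number, and their Lebesgue constant is $O(n^5\log^2n)$ (Theorem \ref{triangle}). Nodes for the disk and the sphere are obtained from them by taking square roots and prescribing signs. In degree $N$ their Lebesgue constants are $O(N^{13}\log^4N)$ and $O(N^{22}\log^6N)$ (Theorem \ref{round}). A polynomial bound, unlike a subexponential one, implies convergence of the interpolants for all functions with a fixed finite number of derivatives.

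The construction uses the collapsed coordinates of spectral methods \cite{Du}. In these coordinates the polynomials on the triangle are built from two increasing chains of univariate spaces, provided that the radial monomials are listed in order of \emph{decreasing} degree. The telescoping formula for intertwined sequences \cite{Ca,CCS} then applies. The radial sequence, however, is a Leja sequence for a rapidly varying weight that depends on $n$.

The main step is therefore a bound valid for every weight (Theorem \ref{leja}). For unweighted Leja points of an interval, Taylor and Totik \cite{TT} proved subexponential growth, and Andrievskii and Nazarov \cite{AN} obtained $O(n^{13/4})$. Subexponential bounds for certain weights are in \cite{JWZ}. The idea of going backwards through the sequence and exchanging the point of evaluation for a Leja point is from \cite{AN}. We apply it to a geometric mean of values at two points, one on each side of a given node. For the unweighted sequence this gives $O(n^2\log n)$.

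Our results have three limits. The nodes are given by a recursion and not by a closed formula. The exponents are larger than the exponent $2$ known for Fekete points, and we do not expect them to be sharp. The method does not cover simplices or balls of dimension three or more.

Section 2 fixes notation and states three lemmas on Chebyshev points. Section 3 proves the estimate for weighted Leja sequences and applies it to the two sequences above. Section 4 treats the triangle, and Section 5 the disk and the sphere. The three lemmas are proved in the appendix.

\section{Lebesgue constants and Chebyshev points}

All functions are real valued, and $\|f\|_K=\sup_K|f|$. The letter $C$ denotes positive absolute constants, which may change from line to line. We write $\Pi_j$ for the polynomials of degree at most $j$ in one variable. For $K\subset\R^d$, we write $\Pi_j(K)$ for the restrictions to $K$ of the polynomials of total degree at most $j$.

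Let $U$ be a finite dimensional space of bounded functions on a set $K$. A subset $X\subset K$ is \emph{unisolvent} for $U$ if restriction $U\to\R^X$ is bijective. In this case each $x\in X$ has a \emph{fundamental function} $L_x\in U$, equal to $1$ at $x$ and to $0$ on the rest of $X$. The \emph{Lebesgue constant} is
$$\La(X,U,K)=\max\{\|f\|_K\mid f\in U,\ \|f\|_X\leq1\}=\Big\|\sum_{x\in X}|L_x|\Big\|_K.$$

Throughout, $n\geq1$ is fixed. Let $\Theta$ be the set of odd integer multiples of $\pi/(8n)$, and put
$$\Ga=\{\sin^2\vt\mid\vt\in\Theta\}=\{\gamma_1<\cdots<\gamma_{2n}\},\qquad \gamma_i=\sin^2\frac{(2i-1)\pi}{8n}.$$
Since $\sin\vt\geq2\vt/\pi$ on $[0,\pi/2]$, we have
\begin{equation}\label{ends}
s\geq\frac1{16n^2}\quad\text{and}\quad 1-s\geq\frac1{16n^2}\qquad\text{for all }s\in\Ga.
\end{equation}

The next three lemmas are elementary, and their proofs are in Appendix A. The first is a weak form of an inequality of Ehlich and Zeller \cite{EZ}.

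\begin{Lem}\label{norming}
Every trigonometric polynomial $\tau$ of degree at most $3n$ satisfies $\|\tau\|_\R\leq4\|\tau\|_\Theta$. In particular, $\|f\|_{[0,1]}\leq4\|f\|_\Ga$ for $f\in\Pi_n$.
\end{Lem}

\begin{Lem}\label{gaps}
Let $m\geq1$, and let $\vt_0,\ldots,\vt_m\in[0,\pi/2]$ have mutual distances at least $\delta>0$. Put $d_k=\min_{i\neq k}|\sin^2\vt_i-\sin^2\vt_k|$. Then
$$\sum_{k=0}^m\frac1{d_k}\leq\frac{\pi^2}{2\delta^2}(2+\log m).$$
\end{Lem}

For $0\leq j\leq n$, set
$$V_j=s^{n-j}\Pi_j=\operatorname{span}\{s^n,s^{n-1},\ldots,s^{n-j}\}.$$
Thus $V_0\subset V_1\subset\cdots\subset V_n=\Pi_n$. The third lemma is a version of Lorentz's observation \cite{Lo} that such incomplete polynomials are small near the origin.

\begin{Lem}\label{incomplete}
Let $0\neq f\in V_j$. If $s\in\Ga$ satisfies $|f(s)|=\|f\|_\Ga$, then
$$s\geq\frac{(n-j+1)^2}{120\,n^2}.$$
\end{Lem}

\section{Weighted Leja sequences}

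We begin with the discrete weighted form of Leja's definition \cite{Le}; compare \cite{BDSV,JWZ}.

\begin{Def}
Let $G\subset\R$ be finite and let $W:G\to(0,\infty)$. Distinct points $y_0,\ldots,y_j\in G$ form a \emph{Leja sequence for $(G,W)$} if, for each $0\leq i\leq j$, the function $W(y)\prod_{l<i}|y-y_l|$ attains its maximum on $G$ at $y_i$.
\end{Def}

These points are unisolvent for the space $W\Pi_j$, with fundamental functions
\begin{equation}\label{Lk}
L_k(y)=\frac{W(y)}{W(y_k)}\prod_{\substack{0\leq l\leq j\\ l\neq k}}\frac{y-y_l}{y_k-y_l}\qquad(0\leq k\leq j).
\end{equation}

\begin{Thm}\label{leja}
Let $y_0,\ldots,y_j$ be a Leja sequence for $(G,W)$. Then, for $0\leq k\leq j$ and $y\in G$,
$$|L_k(y)|\leq4\max\Big(\{1\}\cup\Big\{\frac{|y-y_k|}{|y_i-y_k|}\;\Big|\;k<i\leq j\Big\}\Big).$$
\end{Thm}

\begin{proof}
After a translation we may assume $y_k=0$. We may also assume $y\neq0$. Put
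$$G^*=\{1/z\mid z\in G,\ z\neq0\},\qquad u_l=1/y_l\quad(l\neq k).$$
For $k<i\leq j+1$ and $v\in G^*$, define
$$f_i(v)=\frac1{|v|}\,\frac{W(1/v)}{W(0)}\prod_{l<i,\ l\neq k}\frac{|v-u_l|}{|v|}.$$
If $z=1/v$, then $|v-u_l|/|v|=|z-y_l|/|y_l|$. So $f_i(v)$ is a positive constant times $W(z)\prod_{l<i}|z-y_l|$, and
\begin{equation}\label{top}
f_{j+1}(1/y)=|y|\,|L_k(y)|.
\end{equation}
The Leja property at the steps $k$ and $i$, and the definition of $f_i$, give for all $v\in G^*$
\begin{align}
f_{k+1}(v)&\leq1/|v|,\label{pa}\\
f_i(v)&\leq f_i(u_i)&&(k<i\leq j),\label{pb}\\
f_{i+1}(v)&=f_i(v)\,|v-u_i|/|v|&&(k<i\leq j).\label{pc}
\end{align}

Call an interval $I=[a,b]$ \emph{admissible} if $a\leq0\leq b$, $a<b$ and $a,b\in G^*\cup\{0\}$. Write $|I|=b-a$ and put
$$\Phi_i(I)=\prod_{v\in\{a,b\}\setminus\{0\}}f_i(v)^{|v|/|I|}.$$
The exponents are positive and add up to $1$. By \eqref{pa} and the weighted inequality of arithmetic and geometric means,
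\begin{equation}\label{bottom}
\Phi_{k+1}(I)\leq\sum_{v\in\{a,b\}\setminus\{0\}}\frac{|v|}{|I|}\cdot\frac1{|v|}\leq\frac2{|I|}.
\end{equation}

Now let $k<i\leq j$, and let $I'$ be the convex hull of $I\cup\{u_i\}$. It is again admissible. We claim that
\begin{equation}\label{step}
|I|^2\,\Phi_{i+1}(I)\leq|I'|^2\,\Phi_i(I').
\end{equation}
Wherever $u_i$ lies, we have $|a-u_i|+|b-u_i|=2|I'|-|I|$. Hence \eqref{pc} and the same inequality of means give
$$\Phi_{i+1}(I)\leq\Phi_i(I)\,\frac{|a-u_i|+|b-u_i|}{|I|}
=\Phi_i(I)\Big(2\frac{|I'|}{|I|}-1\Big)\leq\Phi_i(I)\,\frac{|I'|^2}{|I|^2}.$$
It remains to show that $\Phi_i(I)\leq\Phi_i(I')$. This is trivial if $u_i\in I$. Suppose $u_i>b$, so that $I'=[a,u_i]$, and put $M=f_i(u_i)>0$. If $a=0$, then $\Phi_i(I)=f_i(b)\leq M=\Phi_i(I')$ by \eqref{pb}. If $a\neq0$, then \eqref{pb} and $|I|\leq|I'|$ give
$$\Phi_i(I)\leq M\Big(\frac{f_i(a)}M\Big)^{|a|/|I|}\leq M\Big(\frac{f_i(a)}M\Big)^{|a|/|I'|}=\Phi_i(I').$$
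The case $u_i<a$ is symmetric. This proves \eqref{step}.

Finally, let $I$ be the interval with endpoints $0$ and $1/y$, and let $J$ be the convex hull of $\{0,1/y,u_{k+1},\ldots,u_j\}$. Use \eqref{top}, then \eqref{step} for $i=j,j-1,\ldots,k+1$, and then \eqref{bottom}. We obtain
$$\frac{|L_k(y)|}{|y|}=|I|^2\,\Phi_{j+1}(I)\leq|J|^2\,\Phi_{k+1}(J)\leq2|J|.$$
Since $|J|\leq2\max\{1/|y|,|u_{k+1}|,\ldots,|u_j|\}$, the theorem follows.
\end{proof}

We now define the two sequences from which all our nodes are built.

\begin{Def}\label{st}
For $j=0,1,\ldots,n$ in turn, put
$$\phi_j(s)=s^{n-j}\prod_{i<j}(s-s_i),\qquad\psi_j(t)=\prod_{i<j}(t-t_i).$$
Let $s_j$ be the largest point of $\Ga$ with $|\phi_j(s_j)|=\|\phi_j\|_\Ga$, and let $t_j$ be the largest point of $\Ga$ with $|\psi_j(t_j)|=\|\psi_j\|_\Ga$.
\end{Def}

As $\Ga$ has $2n\geq n+1$ points, these maxima are positive. Therefore
\begin{equation}\label{tri}
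\phi_j(s_i)=\psi_j(t_i)=0\ \ (i<j),\qquad\phi_j(s_j)\neq0,\qquad\psi_j(t_j)\neq0.
\end{equation}
In particular, each sequence consists of distinct points, $\phi_0,\ldots,\phi_j$ is a basis of $V_j$, and $\psi_0,\ldots,\psi_j$ is a basis of $\Pi_j$. Put
$$a_j=\La(\{s_0,\ldots,s_j\},V_j,\Ga),\qquad b_m=\La(\{t_0,\ldots,t_m\},\Pi_m,\Ga).$$

\begin{Prop}\label{ab}
For $0\leq j,m\leq n$, we have
$$a_j\leq C\,\frac{n^4\log(n+1)}{(n-j+1)^2}\quad\text{and}\quad b_m\leq C(m+1)^2\log(m+2).$$
\end{Prop}

\begin{proof}
Clearly $a_0=b_0=1$, so let $j,m\geq1$.

Write $t_i=\sin^2\vt_i$ with $\vt_i\in[0,\pi/2]$, and let $i<l\leq m$. The trigonometric polynomial $\tau(\vt)=\psi_l(\sin^2\vt)$ has degree at most $2m$ and vanishes at $\vt_i$. By Lemma \ref{norming}, $|\tau(\vt_l)|\geq\|\tau\|_\R/4$. Bernstein's inequality $\|\tau'\|_\R\leq2m\|\tau\|_\R$ now gives $|\vt_l-\vt_i|\geq1/(8m)$.

The points $t_0,\ldots,t_m$ form a Leja sequence for $(\Ga,1)$. Let $d_k\leq1$ be the distance from $t_k$ to the nearest other point of this sequence. By Theorem \ref{leja}, the $k$th fundamental function is bounded on $\Ga$ by $4/d_k$. Lemma \ref{gaps} with $\delta=1/(8m)$ gives the bound for $b_m$.

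For the other sequence, let $G=\{1/s\mid s\in\Ga\}$ and $W(y)=y^{-n}$. Then
$$|\phi_i(s)|=s_0\cdots s_{i-1}\,W(1/s)\prod_{l<i}\Big|\frac1s-\frac1{s_l}\Big|.$$
Hence $1/s_0,\ldots,1/s_j$ is a Leja sequence for $(G,W)$. With $L_k$ as in \eqref{Lk}, the functions $s\mapsto L_k(1/s)$ belong to $V_j$, so they are the fundamental functions of $s_0,\ldots,s_j$. Let $d_k'\leq1$ be the distance from $s_k$ to the nearest other point among $s_0,\ldots,s_j$. For $s\in\Ga$ and $k<i\leq j$,
$$\frac{|1/s-1/s_k|}{|1/s_i-1/s_k|}=\frac{s_i\,|s-s_k|}{s\,|s_i-s_k|}\leq\frac1{s\,d_k'}.$$
So Theorem \ref{leja} gives $|L_k(1/s)|\leq4/(s\,d_k')$.

Take $0\neq f\in V_j$ with $|f(s_k)|\leq1$ for $0\leq k\leq j$, and choose $s\in\Ga$ with $|f(s)|=\|f\|_\Ga$. By Lemma \ref{incomplete}, and Lemma \ref{gaps} with $\delta=\pi/(4n)$,
$$\|f\|_\Ga\leq\frac4s\sum_{k=0}^j\frac1{d_k'}\leq\frac{480\,n^2}{(n-j+1)^2}\cdot8n^2(2+\log j).$$
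This is the bound for $a_j$.
\end{proof}

\section{A new set of nodes for the triangle}

Lebesgue constants are unchanged by affine maps, so it is enough to consider
$$T=\{(x,y)\in\R^2\mid x,y\geq0,\ x+y\leq1\}.$$
The map
$$\kappa:[0,1]^2\longrightarrow T,\qquad(s,t)\longmapsto(st,\ s(1-t))$$
is surjective, and it is injective where $s>0$. With the sequences of Definition \ref{st}, put
$$X_n=\{\kappa(s_j,t_m)\mid j+m\leq n\}.$$

\begin{Example}
Let $n=2$. Then $(\gamma_1,\ldots,\gamma_4)\approx(0.038,\,0.309,\,0.691,\,0.962)$, and
$$(s_0,s_1,s_2)=(\gamma_4,\gamma_2,\gamma_1),\qquad(t_0,t_1,t_2)=(\gamma_4,\gamma_1,\gamma_3).$$
So $X_2$ has three points on the line $x+y=\gamma_4$, two on $x+y=\gamma_2$, and one on $x+y=\gamma_1$.
\end{Example}

Section 5 will also need degrees slightly below $n$. For $0\leq k\leq n$, we therefore set
$$Z_k=\{(s_j,t_m)\mid j+m\leq k\},\qquad U_k=\{s^{n-k}\,g(\kappa(s,t))\mid g\in\Pi_k(T)\}.$$

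\begin{Lem}\label{basis}
The products $\phi_j(s)\psi_m(t)$ with $j+m\leq k$ form a basis of $U_k$, and $Z_k$ is unisolvent for $U_k$.
\end{Lem}

\begin{proof}
The homogeneous polynomials of degree $l$ in $x,y$ pull back under $\kappa$ to the functions $s^lh(t)$ with $h\in\Pi_l$. Hence $U_k$ has the basis
$$\{s^{n-i}t^m\mid i,m\geq0,\ i+m\leq k\}.$$
Since $\phi_j\in V_j$ and $\psi_m\in\Pi_m$, the stated products lie in $U_k$, and their number is $\dim U_k=|Z_k|$. By \eqref{tri}, the value $\phi_j(s_{j'})\psi_m(t_{m'})$ vanishes unless $j\leq j'$ and $m\leq m'$, and it is nonzero when $(j,m)=(j',m')$. In the lexicographic order, the matrix of these values is thus triangular with nonzero diagonal. Both assertions follow.
\end{proof}

\begin{Prop}\label{stable}
For $0\leq k\leq n$ and $F\in U_k$, we have
$$\|F\|_{\Ga\times\Ga}\leq Cn^5\log^2(n+1)\,\|F\|_{Z_k}.$$
\end{Prop}

\begin{proof}
Let $A_j$ be the interpolation operator onto $V_j$ at $s_0,\ldots,s_j$, and let $B_m$ be the interpolation operator onto $\Pi_m$ at $t_0,\ldots,t_m$. Put $B_{-1}=0$ and $b_{-1}=0$. By \eqref{tri}, $A_j\phi_i$ equals $\phi_i$ for $i\leq j$ and $0$ for $i>j$. Likewise, $(B_m-B_{m-1})\psi_l$ equals $\psi_l$ for $l=m$ and $0$ otherwise. Checking on the basis of Lemma \ref{basis}, we get
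$$F=\sum_{m=0}^k\big(A_{k-m}\otimes(B_m-B_{m-1})\big)F.$$
The $m$th term involves only the values $F(s_i,t_l)$ with $i\leq k-m$ and $l\leq m$, and these points lie in $Z_k$. On $\Ga\times\Ga$ it is therefore bounded by $a_{k-m}(b_m+b_{m-1})\|F\|_{Z_k}$. By Proposition \ref{ab},
$$a_{k-m}(b_m+b_{m-1})\leq C\,\frac{n^4(m+1)^2\log^2(n+1)}{(n-k+m+1)^2}\leq Cn^4\log^2(n+1).$$
There are at most $n+1$ terms, and the result follows.
\end{proof}

This leads to the main theorem for the triangle.

\begin{Thm}\label{triangle}
For every $n\geq1$, the set $X_n$ is unisolvent for $\Pi_n(T)$, and
$$\La(X_n,\Pi_n(T),T)\leq Cn^5\log^2(n+1).$$
It is computed from $\Ga$ with $O(n^2)$ arithmetic operations and comparisons.
\end{Thm}

\begin{proof}
Unisolvence is Lemma \ref{basis} with $k=n$. Let $g\in\Pi_n(T)$ and $F=g\circ\kappa\in U_n$. Then $F$ has degree at most $n$ in each variable. Applying Lemma \ref{norming} in both variables and then Proposition \ref{stable} gives
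$$\|g\|_T=\|F\|_{[0,1]^2}\leq16\|F\|_{\Ga\times\Ga}\leq Cn^5\log^2(n+1)\,\|g\|_{X_n}.$$
For the last assertion, note that $\phi_{j+1}(s)=(1-s_j/s)\phi_j(s)$ and $\psi_{j+1}(t)=(t-t_j)\psi_j(t)$. So each step of Definition \ref{st} updates two lists of $2n$ numbers and selects from each an entry of largest modulus.
\end{proof}

\begin{Rems}
(1) Let $f\in C^6(\R^2)$. By Jackson's theorem, its uniform distance from $\Pi_n(T)$ is $O(n^{-6})$. Hence its interpolants at $X_n$ converge to $f$ uniformly on $T$.

(2) The interpolant is also inexpensive to compute. Write its pull-back as $F=\sum c_{jm}\phi_j(s)\psi_m(t)$. For each $l$, the data $F(s_i,t_l)$ with $i\leq n-l$ give the numbers $\sum_mc_{jm}\psi_m(t_l)$ with $j\leq n-l$ by a triangular system. For each $j$, a second triangular system then gives the $c_{jm}$. The total cost is $O(n^3)$.
\end{Rems}

\section{The disk and the sphere}

Let $K_2\subset\R^2$ be the closed unit disk and $K_3\subset\R^3$ the unit sphere. Fix $d\in\{2,3\}$ and a degree $N\geq2$, and use the sequences of Definition \ref{st} for $n=\lfloor N/2\rfloor$. For $s,t\in[0,1]$, let $p(s,t)\in K_d$ consist of the first $d$ coordinates of
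$$\big(\sqrt{st},\ \sqrt{s(1-t)},\ \sqrt{1-s}\,\big).$$
For $E\subset\{1,\ldots,d\}$, let $\sigma_E$ change the signs of the coordinates indexed by $E$. Define
$$Y_{d,N}=\{\sigma_E\,p(s_j,t_m)\mid|E|+2(j+m)\leq N\}\subset K_d.$$

\begin{Thm}\label{round}
The set $Y_{d,N}$ is unisolvent for $\Pi_N(K_d)$. Moreover:
\begin{itemize}
\item[(1)] on the disk, $\La(Y_{2,N},\Pi_N(K_2),K_2)\leq CN^{13}\log^4N$;
\item[(2)] on the sphere, $\La(Y_{3,N},\Pi_N(K_3),K_3)\leq CN^{22}\log^6N$.
\end{itemize}
\end{Thm}

We shall split a polynomial according to its parity in each coordinate and recover the parts one after another. Put
$$x^E=\prod_{i\in E}x_i,\qquad k_E=\Big\lfloor\frac{N-|E|}2\Big\rfloor,\qquad r_E=n-k_E\in\{0,1,2\}.$$
We use the convention $\Pi_k(T)=0$ for $k<0$.

\begin{Lem}\label{parity}
Every $f\in\Pi_N(K_d)$ can be written uniquely as
$$f=\sum_Ef_E,\qquad f_E=x^Eg_E(x_1^2,x_2^2),\quad g_E\in\Pi_{k_E}(T),$$
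and $\dim\Pi_N(K_d)=|Y_{d,N}|$. For each $E$ and each $x\in K_d$,
\begin{equation}\label{signs}
\sum_{E'\supseteq E}f_{E'}(x)=2^{-|E|}\sum_{D\subseteq E}(-1)^{|D|}f(\sigma_Dx).
\end{equation}
\end{Lem}

\begin{proof}
To obtain the decomposition, sort the monomials by the parities of their exponents and, if $d=3$, substitute $x_3^2=1-x_1^2-x_2^2$. We have $f_E(\sigma_Dx)=(-1)^{|D\cap E|}f_E(x)$, so $f$ determines each $f_E$. The points $(x_1^2,x_2^2)$ with $x\in K_d$ and $x_1\cdots x_d\neq0$ cover the interior of $T$, so $f_E$ determines $g_E$.

The points $p(s_j,t_m)$ are distinct and have positive coordinates. For a fixed $E$, the number of pairs $(j,m)$ with $|E|+2(j+m)\leq N$ is $\dim\Pi_{k_E}(T)$. This gives the dimension count.

Finally, $\sum_{D\subseteq E}(-1)^{|D|+|D\cap E'|}$ equals $2^{|E|}$ if $E\subseteq E'$ and $0$ otherwise. This proves \eqref{signs}.
\end{proof}

For $f$ as above, put
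$$\nu_E=\max_{j+m\leq k_E}|f_E(p(s_j,t_m))|,\qquad\mu_E=\max_{s,t\in\Ga}|f_E(p(s,t))|.$$
Both are taken to be $0$ if $k_E<0$. Let $\epsilon_i=1$ for $i\in E$ and $\epsilon_i=0$ otherwise, for $i=1,2,3$, and set
$$\rho_E=|\epsilon_1+\epsilon_2-2r_E|+\max(\epsilon_1,\epsilon_2)+\epsilon_3.$$
The pairs $(r_E,\rho_E)$ are as follows. Only the first three columns occur for the disk.
$$\begin{array}{c|ccc|ccc}
E&\emptyset&\{1\},\{2\}&\{1,2\}&\{3\}&\{1,3\},\{2,3\}&\{1,2,3\}\\\hline
N\text{ even}&(0,0)&(1,2)&(1,1)&(1,3)&(1,3)&(2,4)\\
N\text{ odd}&(0,0)&(0,2)&(1,1)&(0,1)&(1,3)&(1,2)
\end{array}$$

\begin{Lem}\label{part}
We have $\|f_E\|_{K_d}\leq16\mu_E$ and $\mu_E\leq Cn^{5+\rho_E}\log^2(n+1)\,\nu_E$.
\end{Lem}

\begin{proof}
We may assume $k_E\geq0$. Parametrise $K_d$ by the first $d$ coordinates of
$$(\sin\vt\sin\varphi,\ \sin\vt\cos\varphi,\ \cos\vt),\qquad\vt,\varphi\in\R.$$
Then $f_E$ is a trigonometric polynomial of degree at most $N\leq3n$ in each angle. Its modulus equals $|f_E(p(\sin^2\vt,\sin^2\varphi))|$. So Lemma \ref{norming}, applied twice, gives the first inequality.

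For the second, write $f_E(p(s,t))=h(s,t)F(s,t)$, where
\begin{align*}
F(s,t)&=s^{r_E}g_E(\kappa(s,t))\in U_{k_E},\\
h(s,t)&=s^{(\epsilon_1+\epsilon_2-2r_E)/2}\cdot\big(t^{\epsilon_1}(1-t)^{\epsilon_2}\big)^{1/2}\cdot(1-s)^{\epsilon_3/2}.
\end{align*}
By \eqref{ends}, the quantities $s$, $1-s$, $t$, $1-t$ and $t(1-t)$ all lie in $[1/(32n^2),1]$ on $\Ga\times\Ga$. Hence the ratio of the largest to the smallest value of $h$ on $\Ga\times\Ga$ is at most $Cn^{\rho_E}$. Now apply Proposition \ref{stable} to $F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{round}]
Let $f\in\Pi_N(K_d)$ and $\eta=\|f\|_{Y_{d,N}}$. For $0\leq r\leq3$, put
$$M_r=\max\big(\{\eta\}\cup\{\mu_E\mid r_E\geq r\}\big).$$
Thus $M_r=\eta$ once $r$ exceeds all the $r_E$.

Fix $E$ with $r_E=r$, and let $x=p(s_j,t_m)$ with $j+m\leq k_E$. Then $\sigma_Dx\in Y_{d,N}$ for every $D\subseteq E$, so the right side of \eqref{signs} has modulus at most $\eta$. Every $E'\supsetneq E$ has $r_{E'}\geq r$. If $r_{E'}=r$, then $|f_{E'}(x)|\leq\nu_{E'}$. If $r_{E'}>r$, then $|f_{E'}(x)|\leq M_{r+1}$. Therefore
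$$\nu_E\leq8M_{r+1}+\sum_{E'\supsetneq E,\ r_{E'}=r}\nu_{E'}.$$
Since $d\leq3$, downward induction on $|E|$ gives $\nu_E\leq CM_{r+1}$ for all $E$ with $r_E=r$. By Lemma \ref{part}, for each value $r$ that occurs,
$$M_r\leq Cn^{5+\rho(r)}\log^2(n+1)\,M_{r+1},\qquad\text{where }\rho(r)=\max_{r_E=r}\rho_E.$$

We multiply these inequalities and read the exponents from the table. For the disk there are two values of $r$. The total power of $n$ is $5+7=12$ for even $N$ and $7+6=13$ for odd $N$. For the sphere there are at most three values of $r$. The total power is $5+8+9=22$ for even $N$ and $7+8=15$ for odd $N$.

Lemma \ref{part} also gives $\|f\|_{K_d}\leq16\cdot2^dM_0$. Consequently,
$$\|f\|_{K_2}\leq CN^{13}(\log N)^4\,\eta\quad\text{or}\quad\|f\|_{K_3}\leq CN^{22}(\log N)^6\,\eta,$$
according as $d=2$ or $d=3$. In particular, restriction to $Y_{d,N}$ is injective on $\Pi_N(K_d)$. It is bijective by the dimension count in Lemma \ref{parity}, and the two estimates are the required bounds.
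\end{proof}

\appendix

\section{Proofs of the lemmas in Section 2}

We use two classical inequalities of Bernstein; see \cite[Ch.~4]{DL}. A trigonometric polynomial $\tau$ of degree at most $l$ satisfies $\|\tau'\|_\R\leq l\|\tau\|_\R$. A polynomial $f\in\Pi_n$ satisfies, for $\lambda\geq0$ and $z\in\mathbb C$,
\begin{equation}\label{ellipse}
|f(z)|\leq e^{n\lambda}\|f\|_{[0,1]}\quad\text{whenever}\quad|z|+|z-1|\leq\cosh\lambda.
\end{equation}

\begin{proof}[\bf Proof of Lemma \ref{norming}]
Let $|\tau|$ attain its maximum at $\vt_0$, and choose $\vt\in\Theta$ with $|\vt-\vt_0|\leq\pi/(8n)$. We have $\tau'(\vt_0)=0$ and $\|\tau''\|_\R\leq9n^2\|\tau\|_\R$. By Taylor's formula,
$$|\tau(\vt)|\geq\Big(1-\frac{9\pi^2}{128}\Big)\|\tau\|_\R\geq\frac14\|\tau\|_\R.$$
For the second assertion, take $\tau(\vt)=f(\sin^2\vt)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{gaps}]
We may assume $\vt_0<\cdots<\vt_m$. Then $\vt_k\geq k\delta$ and $\pi/2-\vt_k\geq(m-k)\delta$. So for $i\neq k$,
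$$\vt_i+\vt_k\geq\delta\max(k,1),\qquad\pi-\vt_i-\vt_k\geq\delta\max(m-k,1).$$
On the other hand,
\begin{align*}
|\sin^2\vt_i-\sin^2\vt_k|&=\sin|\vt_i-\vt_k|\,\sin(\vt_i+\vt_k)\\
&\geq\frac{4\delta}{\pi^2}\min(\vt_i+\vt_k,\ \pi-\vt_i-\vt_k).
\end{align*}
Hence
$$\frac1{d_k}\leq\frac{\pi^2}{4\delta^2}\Big(\frac1{\max(k,1)}+\frac1{\max(m-k,1)}\Big).$$
Now sum over $k$ and use $\sum_{k=0}^m1/\max(k,1)\leq2+\log m$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{incomplete}]
Put $m=n-j$. The case $m=0$ follows from \eqref{ends}. Let $m\geq1$ and $R=(m/n)^2$. Since $m+1\leq2m$, it suffices to show that $s\geq R/30$, and we may assume $s<R$.

For $|z|\leq R$ we have $|z|+|z-1|\leq1+2R\leq\cosh(2m/n)$. So \eqref{ellipse} gives $|f(z)|\leq e^{2m}\|f\|_{[0,1]}$ on this disk. Since $f(z)/z^m$ is a polynomial, Lemma \ref{norming} and the maximum principle yield
$$\tfrac14\|f\|_{[0,1]}\leq|f(s)|\leq(e^2s/R)^m\|f\|_{[0,1]}.$$
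Thus $e^2s/R\geq4^{-1/m}\geq1/4$. As $4e^2<30$, the lemma follows.
\end{proof}

\end{document}
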